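\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ca}{\textrm{-}\mathsf{CA}_0}
\newcommand{\base}{\Pi^1_2\ca}
\newcommand{\alldet}{\forall x[(\mathbf{\Sigma^0_2})_x\textrm{-}\mathrm{Det}]}
\newcommand{\rfn}{\mathrm{RFN}_{\Pi^1_3}(\base)}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}

\title{Why does Rabin's theorem imply reflection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

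\begin{document}
\maketitle

\begin{abstract}
Ko{\l}odziejczyk and Michalewski proved that five statements are equivalent over $\Pi^1_2$-comprehension: positional determinacy of parity games, determinacy of boolean combinations of $\mathbf{\Sigma^0_2}$ games, complementation for tree automata, Rabin's decidability theorem, and $\Pi^1_3$-reflection for $\Pi^1_2$-comprehension. The known proofs of the hard implication, from determinacy to reflection, rest either on M\"ollerfeld's analysis of the $\mu$-calculus or on the work of MedSalem and Tanaka on multiple inductive definitions.

We give a short proof that uses neither. One game, whose referee looks for the first place where two transcripts differ, turns a $\Pi^1_3$ induction into a $\Pi^1_2$ induction, and the base theory does the rest. We also prove all the other implications, assuming only textbook facts about second-order arithmetic and the determinization of word automata.
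\end{abstract}

\section{Introduction}

Rabin \cite{rabin} showed that the monadic second order (MSO) theory of the infinite binary tree is decidable. The usual proofs translate formulas into tree automata and deal with negation by appealing to the determinacy of infinite games \cite{gh,thomas}. Reverse mathematics \cite{simpson} asks which set existence axioms such an argument needs.

Ko{\l}odziejczyk and Michalewski \cite{km} gave an exact answer. Over the theory $\base$, decidability of the $\Pi^1_3$ fragment of MSO is equivalent to complementation for tree automata, to positional determinacy of parity games, to determinacy of all boolean combinations of $\mathbf{\Sigma^0_2}$ games, and to the principle that every $\Pi^1_3$ theorem of $\base$ is true. This is Theorem \ref{thm:main} below.

Most of these implications are formalized automata theory. The exception leads from determinacy to reflection, and we know of two proofs of it. The one in \cite{km} strengthens a conservation theorem of M\"ollerfeld \cite{mollerfeld} and Heinatsch--M\"ollerfeld \cite{hm}, obtained by passing through the arithmetical $\mu$-calculus and several set theories. It also needs that theorem to be provable in the base theory. The second proof, due to Pacheco and Yokoyama \cite{py}, is the closest to ours. They unfold an argument of MedSalem and Tanaka \cite{mt} to derive multiple $\Sigma^1_1$ inductive definitions from determinacy. With these they build long finite chains of $\beta$-models, each $\Sigma^1_2$-elementary in the next, and from the chains they obtain reflection.

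The aim of this paper is to remove the intermediate theories. Reflection follows by compactness once we have, for every $d$, a $\beta$-model in which the $\Sigma^1_2$ jump can be iterated $d$ times. Such a model is found by $d$ nested transfinite searches, whose transcript we call a $d$-tower. It is easy to prove in $\base$ that if $d$-towers exist over every set, then so do $(d+1)$-towers. The only obstacle is that this induction hypothesis is $\Pi^1_3$, whereas $\base$ has only $\Pi^1_2$ induction.

Our main observation is that determinacy is needed only to remove this obstacle. Given the correct tower and a rival one, a referee can tell which is which by $2d+2$ tests of complexity $\Sigma^0_2$. So the correct tower, \emph{if it exists}, can be read off from winning strategies. Under determinacy, its existence is therefore equivalent to the $\Pi^1_2$ statement ``whatever is read off from winning strategies is the correct tower''. We never have to construct a well-ordering from a strategy: the only plays we analyze are those in which one player recites a tower already known to exist.

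Several ingredients are borrowed. The route to reflection through nested inductions and finite chains of models is that of \cite{py}, and finite chains of $\Sigma_1$-elementary substructures were linked to nested fixed points by Lubarsky \cite{lubarsky}. Games in which the players present possibly ill-founded structures go back to Friedman \cite{friedman}, and were used for inductive definitions in \cite{tanaka,mt}. For the connection between leftmost paths and $\Pi^1_1$-comprehension, see \cite{marcone,towsner}. Lowering the complexity of an induction hypothesis is the device by which \cite{km} derives determinacy from decidability. Our base theory is that of \cite{km}. We do not reprove the conservation theorem, nor the result of \cite{py} that determinacy and reflection are equivalent already over $\aca$.

Section \ref{sec:basic} fixes the notions and lists the results we assume. Sections \ref{sec:positional}--\ref{sec:decidability} prove the implications concerning parity games, complementation and decidability; they are streamlined versions of arguments from \cite{km,thomas}. The new argument is in Section \ref{sec:reflection}, which up to the final assembly depends only on Section \ref{sec:basic}.

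\section{Basic notions}\label{sec:basic}

\subsection{Second-order arithmetic}

We follow \cite{simpson}. The theories $\aca$ and $\base$ have comprehension for arithmetical and for $\Pi^1_2$ formulas, respectively. Thus $\base$ proves comprehension and induction for both $\Sigma^1_2$ and $\Pi^1_2$ formulas. We use three standard facts.

\begin{theorem}[{\cite[Theorem VII.6.9]{simpson}}]\label{thm:choice}
$\base$ proves $\Sigma^1_2$ choice: for $\eta\in\Sigma^1_2$, if $\forall x\,\exists Z\,\eta(x,Z)$, then there is a sequence $\langle Z_x\rangle_{x\in\bbn}$ with $\forall x\,\eta(x,Z_x)$.
\end{theorem}

\begin{theorem}[{\cite[Lemma V.1.4]{simpson}}]\label{thm:normal}
Every $\Sigma^1_1$ formula is equivalent in $\aca$ to one of the form $\exists g\,\pi$, where $g$ ranges over $\bbn^\bbn$ and $\pi$ is $\Pi^0_1$.
\end{theorem}

Let $\theta(e,Y,Z)$ be the $\Pi^1_1$ formula ``for every $g$, machine $e$ halts with oracles $Y,Z,g$'', and put
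\[\Theta_e(Y):\equiv\exists Z\,\theta(e,Y,Z).\]
By Theorem \ref{thm:normal}, $\theta$ is \emph{universal}. That is, for each $\Pi^1_1$ formula $\eta(x,Z)$, $\aca$ proves that if the set parameters of $\eta$ are recursive in $Y$, then there is a recursive function $h$ such that $\eta(x,Z)\Leftrightarrow\theta(h(x),Y,Z)$ for all $x,Z$. The proof is obtained primitive recursively from $\eta$, so this fact is also available for formulas coded within $\base$.

In $\base$ every countable structure has a unique satisfaction relation, built by arithmetical recursion along $\bbn$. This gives a $\Delta^1_1$ truth definition for arithmetical formulas, and hence a $\Pi^1_n$ truth definition for $\Pi^1_n$ sentences, $n\ge1$. The principle $\rfn$ says that every $\Pi^1_3$ sentence provable in $\base$ is true.

\begin{theorem}[{\cite[Theorems II.8.8 and IV.3.3]{simpson}}]\label{thm:completeness}
Provably in $\base$, a countable set of first-order sentences is consistent iff it has a countable model.
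\end{theorem}

A \emph{$\beta$-model} is a countable coded family $M$ of subsets of $\bbn$ which satisfies every true $\Sigma^1_1$ formula with parameters in $M$. It then satisfies $\aca$, is correct about $\Pi^1_1$ formulas, and satisfies every true $\Pi^1_2$ formula with parameters in $M$. Through the truth definition, this applies to coded formulas too.

\paragraph{Notational convention.} From now on we reason in $\base$. The letter $n$ denotes a standard number. All other numbers, as well as coded formulas and proofs, may be nonstandard. We write $\le_T$ for Turing reducibility, $\oplus$ for the join, and $\langle\cdot,\cdot\rangle$ for Cantor's pairing bijection, which is increasing in both arguments.

\subsection{Automata and MSO}

An \emph{automaton} has a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state, a rank function $\mathrm{rk}\colon Q\to\bbn$, and a set $\Delta$ of transitions. For a \emph{word automaton}, $\Delta\subseteq Q\times\Sigma\times Q$, and a run is accepting if the $\liminf$ of its ranks is even. For a \emph{tree automaton}, $\Delta\subseteq Q\times\Sigma\times Q\times Q$, the inputs are trees $T\colon\{0,1\}^*\to\Sigma$, and a run is accepting if the $\liminf$ of its ranks is even on every branch. Automata are nondeterministic unless we say otherwise.

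The only result on automata that we assume is McNaughton's theorem.

\begin{theorem}[{\cite[Theorem 1.1]{kmps}}]\label{thm:mcnaughton}
Provably in $\aca$, there is an algorithm which turns each word automaton into an equivalent deterministic one.
\end{theorem}

In \cite{kmps} this is proved in a subtheory of $\aca$, with B\"uchi automata as input and Rabin automata as output. The conversions from parity to B\"uchi acceptance and from Rabin to parity acceptance are elementary \cite{thomas}.

MSO is interpreted in $(\{0,1\}^*,S_0,S_1)$, where $S_0,S_1$ are the two successor relations. A \emph{$\Pi^1_n$ sentence of MSO} has $n$ alternating blocks of set quantifiers, the first one universal, followed by a first-order part. The first-order part may use the prefix order, which is MSO-definable. This convention is implicit in \cite{km}, where the parity condition on a path counts as first-order.

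\subsection{Games}

A \emph{$(\mathbf{\Sigma^0_2})_x$ game} is given by a $\Pi^0_2$ formula $\psi(y,f)$, with parameters, which is monotone in $y\le x$ and always true for $y=x$. Players $0$ and $1$ alternately choose the values of $f\in\bbn^\bbn$. Player $0$ wins iff the least $y$ with $\psi(y,f)$ is even. The sentence $\alldet$ says that, for every $x$, one of the players has a winning strategy in each such game.

A \emph{parity game} is a countable directed graph whose vertices, called positions, are divided between players $\exists$ and $\forall$ and carry ranks from a finite set of numbers. The owner of the current position chooses an outgoing edge. An infinite play is won by $\exists$ iff the $\liminf$ of its ranks is even. We allow \emph{dead ends}, at which the owner loses. This adds no generality, since dead ends can be redirected to two looping positions. A strategy is \emph{positional} if it depends only on the current position. The game is \emph{positionally determined} if from each position some player has a positional winning strategy.

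\begin{definition}
A \emph{game on} a directed graph $H$ is a parity game whose positions are the vertices of $H$ and whose edges are among those of $H$. The $\Pi^1_3$ formula $\PD(H,x)$ says that a game on $H$ is positionally determined whenever all its positions, except possibly dead ends, have rank less than $x$.
\end{definition}

Up to padding with dead ends, every parity game is a game on the complete graph $K$ on $\bbn$, with loops. Games on the binary tree $B$, whose edges go from $v$ to $v0$ and $v1$, are called \emph{tree games}. All subtrees of $B$ are isomorphic, so in proving $\PD(B,x)$ it is enough to consider plays from the root.

\begin{lemma}\label{lem:tree}
If all tree games are positionally determined, then $\alldet$.
\end{lemma}

\begin{proof}
Consider the game given by $x$ and $\psi$, and write $\psi(y,f)$ as $\forall u\,\exists m\,\rho(y,u,f\res m)$ with $\rho$ bounded. For a finite sequence $s$, let $\ell_y(s)$ be the largest $\ell\le|s|$ such that $\forall u<\ell\,\exists m\le|s|\,\rho(y,u,s\res m)$. Along $f$, the value of $\ell_y$ never decreases, and it is unbounded iff $\psi(y,f)$. Let $r(s)$ be the least $y<x$ such that $\ell_y$ increases at the last step of $s$, or $x$ if there is none. Then $\liminf_i r(f\res i)$ is the least $y$ with $\psi(y,f)$.

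Now let $\exists$ and $\forall$ act for players $0$ and $1$, and spell a move $a$ as $1^a0$. The node $1^{a_0}0\ldots1^{a_{k-1}}0\,1^j$ of $B$ belongs to the player who chooses $a_k$. Its rank is $r(a_0,\ldots,a_{k-1})$ if $j=0$. Otherwise its rank is whichever of $x+1,x+2$ has the parity bad for its owner. A player who never finishes a move loses, and all other plays have the same winner as in the original game. So a winning strategy in this tree game gives one in the original game.
\end{proof}

\section{Positional determinacy}\label{sec:positional}

The classical proof of positional determinacy is an induction on the number of ranks \cite{thomas,zielonka}. As observed in \cite{km}, its induction step goes through in $\base$. Dead ends let us dispense with attractors; compare \cite{leroux}.

\begin{lemma}\label{lem:step}
For every graph $H$ we have $\PD(H,0)$ and $\forall x\,[\PD(H,x)\Rightarrow\PD(H,x+1)]$.
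\end{lemma}

\begin{proof}
$\PD(H,0)$ concerns games with only dead ends and is trivial. For the step we use a standard fact.

\begin{claim}
In any parity game, the positions from which a given player has a positional winning strategy form a set $W$. One positional strategy wins from all of $W$ and keeps the play in $W$.
\end{claim}

The set $W$ exists by $\Sigma^1_2$ comprehension. By Theorem \ref{thm:choice}, choose a positional strategy $\sigma_w$ winning from $w$, for each $w\in W$. Call $v$ \emph{$w$-reachable} if a finite path consistent with $\sigma_w$ leads from $w$ to $v$. Then $\sigma_w$ also wins from $v$. For $v\in W$, let $m(v)$ be the least $w\in W$ such that $v$ is $w$-reachable, and play $\sigma_{m(v)}$ at $v$. The position following $v$ is again $m(v)$-reachable, so the play stays in $W$ and $m$ does not increase. Hence a final segment of the play starts at a $w$-reachable position and follows $\sigma_w$, for a single $w$. Such a play is won, which proves the Claim.

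Assume $\PD(H,x)$ and let $G$ be a game on $H$ whose ranks, outside dead ends, are at most $x$. Let $W$ and $\sigma$ be given by the Claim for $\forall$. Let $N$ consist of the positions outside $W$ which have rank $0$ and are not dead ends. Form $G'$ by turning the positions in $W$ into dead ends won by $\forall$, and those in $N$ into dead ends won by $\exists$. The remaining ranks that matter lie in $\{1,\ldots,x\}$. Lowering them by $1$ and exchanging the players, we see that $G'$ is positionally determined.

If $\forall$ had a positional winning strategy in $G'$ from some $v\notin W$, then using it outside $W$ and $\sigma$ inside $W$ would win $G$ from $v$, which is impossible. So, by the Claim, $\exists$ has one positional strategy $\tau$ that wins $G'$ from every position outside $W$. In particular $\tau$ avoids $W$.

Let $v\in N$. If $v$ belongs to $\forall$ in $G$, then all its successors are outside $W$, and if it belongs to $\exists$, then at least one is; otherwise $\sigma$ would put $v$ in $W$. In the second case let $\tau$ choose such a successor. A play of $G$ which starts outside $W$ and follows $\tau$ now stays outside $W$. Either it meets $N$ infinitely often, or it has a final segment that is a play of $G'$ following $\tau$. In both cases $\exists$ wins.
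\end{proof}

\begin{corollary}\label{cor:step}
\begin{itemize}
\item[(a)] Finite parity games are positionally determined, and their winners can be computed.
\item[(b)] $\rfn$ implies that all parity games are positionally determined.
\end{itemize}
\end{corollary}

\begin{proof}
(a) In a finite game, a positional strategy wins iff it allows the play to reach neither a dead end of its player nor a cycle whose least rank has the wrong parity. This is decidable. Hence $\PD(H,x)$ is arithmetical for finite $H$, and induction on $x$ applies.

(b) For each $x$, applying Lemma \ref{lem:step} $x$ times gives a proof in $\base$ of the $\Pi^1_3$ sentence $\PD(K,x)$, with $x$ written as a numeral. By reflection, this sentence is true.
\end{proof}

\section{Complementation}\label{sec:complementation}

We next place complementation between two determinacy statements.

\begin{theorem}\label{thm:complementation}
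$\base$ proves $(1)\Rightarrow(2)\Rightarrow(3)$ for the statements:
\begin{itemize}
\item[$(1)$] all parity games are positionally determined,
\item[$(2)$] for each tree automaton $\Aa$, some tree automaton $\Bb$ accepts exactly the trees that $\Aa$ rejects,
\item[$(3)$] all tree games are positionally determined.
\end{itemize}
Moreover, under $(1)$ the automaton $\Bb$ can be computed from $\Aa$.
\end{theorem}

Call a tree $T$ \emph{regular} if $T(v)=\lambda(h(v))$ for some map $h$ into a finite set satisfying a recursion $h(vb)=\mu(h(v),b)$.

\begin{lemma}\label{lem:regular}
It is decidable whether a tree automaton accepts some tree. If it does, then it accepts a regular tree.
\end{lemma}

\begin{proof}
Consider the finite game in which $\exists$ moves from a state $q$ to a transition $(q,a,q_0,q_1)$, both of rank $\mathrm{rk}(q)$, and $\forall$ then moves to $q_0$ or $q_1$. A positional winning strategy for $\exists$ from the initial state unfolds into a regular tree with an accepting run. Conversely, an accepting run on any tree defeats every strategy of $\forall$. Now apply Corollary \ref{cor:step}(a).
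\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complementation}]
$(1)\Rightarrow(2)$. Given $\Aa$ and a tree $T$, consider the following game, started at the root in the initial state. At $(v,q)$, player $\exists$ chooses a transition $\delta=(q,T(v),q_0,q_1)$. At $(v,\delta)$, player $\forall$ chooses $b\in\{0,1\}$ and moves to $(vb,q_b)$. Both positions have rank $\mathrm{rk}(q)$. Accepting runs on $T$ correspond to positional winning strategies for $\exists$. So, by (1), $\Aa$ rejects $T$ iff $\forall$ has a positional winning strategy. A positional strategy for $\forall$ is a labelling $S\colon\{0,1\}^*\to\{0,1\}^\Delta$.

Let $\Ww$ be the word automaton with the states, initial state and ranks of $\Aa$ which, on a letter $(a,s,b)\in\Sigma\times\{0,1\}^\Delta\times\{0,1\}$, may go from $q$ to $q_b$ whenever $\delta=(q,a,q_0,q_1)\in\Delta$ and $s(\delta)=b$. Then $S$ is winning iff, for every branch $\pi$, $\Ww$ rejects the word $(T(\pi\res i),S(\pi\res i),\pi(i))_{i\in\bbn}$. Determinize $\Ww$ by Theorem \ref{thm:mcnaughton} and add $1$ to all ranks, obtaining an automaton $\Dd$ for the complement of $\Ww$. The automaton $\Bb$ runs $\Dd$ along all branches: at a node labelled $a$ it guesses $s$, and sends to son $b$ the state that $\Dd$ reaches on $(a,s,b)$.

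$(2)\Rightarrow(3)$. Fix a bound on the ranks. Code a tree game by labelling each node with its owner, its rank and its outgoing edges. The codes of games in which some player has a positional winning strategy from the root are recognized by the following automaton. It guesses the winner $p$ and marks the root. At a marked node of $p$ it marks one son joined to that node by an edge, and it has no transition if there is none. At a marked node of the opponent it marks all such sons. The state at a marked son has the rank of the parent node, increased by $1$ if $p=\forall$. States at unmarked nodes have rank $0$.

If this automaton rejected some tree, then by (2) and Lemma \ref{lem:regular} it would reject a regular tree, given by $h,\lambda,\mu$. Consider the finite game on the range of $h$ in which $q$ has the owner and rank specified by $\lambda(q)$, and an edge to $\mu(q,b)$ for each direction $b$ that $\lambda(q)$ allows. By Corollary \ref{cor:step}(a), some player has a positional winning strategy from the image of the root. This strategy lifts along $h$ to the tree game, a contradiction.
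\end{proof}

\section{Decidability}\label{sec:decidability}

Decidability lies between the same two statements.

\begin{theorem}\label{thm:decidability}
For each $n\ge3$, $\base$ proves $(1)\Rightarrow(2_n)\Rightarrow(3)$ for the statements:
\begin{itemize}
\item[$(1)$] all parity games are positionally determined,
\item[$(2_n)$] some Turing machine halts on all inputs and accepts exactly the true $\Pi^1_n$ sentences of MSO,
\item[$(3)$] all tree games are positionally determined.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2_n)$. Code valuations as trees labelled by bit vectors, with a first-order variable marking a single node. There are explicit automata for the atomic formulas and for being a singleton. Nondeterminism gives closure under union and projection, and Theorem \ref{thm:complementation} gives effective closure under complement. So we can compute an automaton $\Aa_\varphi$ from a formula $\varphi$ in the usual way, treating each block of set quantifiers by a single projection, with two complementations if the block is universal. For a sentence $\varphi$ the alphabet has one letter, so Lemma \ref{lem:regular} decides whether $\Aa_\varphi$ accepts the unique input.

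We must check that the correctness proof needs only the available induction. Fix values for the set variables in the first-order part of $\varphi$. Acceptance is $\Sigma^1_2$. So there is a set consisting of the pairs $(\chi,\bar v)$ such that $\chi$ is a first-order subformula, $\bar v$ assigns nodes to its free first-order variables, and $\Aa_\chi$ accepts the resulting valuation. By arithmetical induction on $\chi$, this set agrees with the satisfaction relation. The $n$ blocks of set quantifiers then take $n$ further steps.

$(2_n)\Rightarrow(3)$. By adding dummy quantifiers we may assume $n=3$. For each $x$, the statement $\PD(B,x)$ is expressed by an MSO sentence $\delta_x$, computable from $x$, of the form
\[\forall\bar L\;\exists S\;\forall P\,\forall P'\;[\chi_\exists(\bar L,S,P)\vee\chi_\forall(\bar L,S,P')].\]
Here $\bar L$ codes a tree game, and $\chi_p(\bar L,S,P)$ is a first-order formula saying three things. First, $S$ contains the root. Second, $S$ contains a successor in the game of each of its nodes owned by $p$, and all successors of its other nodes. Third, if $P\subseteq S$ is an infinite play from the root, then $p$ wins $P$.

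The set of $x$ for which the machine accepts $\delta_x$ exists. By Lemma \ref{lem:step}, it contains $0$ and is closed under successor. So $\PD(B,x)$ holds for all $x$.
\end{proof}

\section{From determinacy to reflection}\label{sec:reflection}

Let $J(Y,Y')$, read ``$Y'$ is a jump of $Y$'', be the following formula:
\begin{quote}
$Y\le_TY'$, the set $\{e:\Theta_e(Y)\}$ exists and is recursive in $Y'$, and for each $e$ in this set, $\theta(e,Y,Z)$ holds for some $Z\le_TY'$.
\end{quote}
Reflection will follow by compactness from the next theorem.

\begin{theorem}\label{thm:jumps}
Assume $\alldet$. Then for all $d$ and $Y$ there are a $\beta$-model $M$ and sets $Y=Y_0,Y_1,\ldots,Y_d\in M$ such that $M\models J(Y_k,Y_{k+1})$ for all $k<d$.
\end{theorem}

To get one jump, build a $\beta$-model containing $Y$. If it satisfies a statement $\Theta_e(Y)$ not seen before, write down $e$ together with the model, and start again with a $\beta$-model containing everything written so far. No $e$ is written twice, so this transfinite search stops, and its last model contains what it regards as a jump of $Y$. To get $d+1$ jumps, do the same, but let the search for $d$ jumps supply the models. We now define the transcripts of these searches, starting with a canonical choice of $\beta$-model.

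For $f\in\bbn^\bbn$ put $f_e(j)=f(\langle e,j\rangle)$ and $f_e^+(j)=f_e(j+1)$. Fix an effective list of $\Pi^0_1$ conditions $\pi_e(h_0,\ldots,h_{e-1},g)$, $e\ge1$, which includes, up to dummy arguments, every $\Pi^0_1$ condition on $g$ and finitely many $h_i$.

\begin{definition}
A \emph{$0$-tower over $Y$} is a function $f$ such that $f_0$ is the characteristic function of $Y$ and, for all $e\ge1$,
\[f_e(0)=0\;\Rightarrow\;\pi_e(f_0,\ldots,f_{e-1},f_e^+).\]
It is \emph{sound} if it is the lexicographically least $0$-tower over $Y$. Its \emph{model} $M(f)$ consists of the sets recursive in finitely many of the $f_e$.
\end{definition}

\begin{lemma}\label{lem:zero}
Over every $Y$ there is a sound $0$-tower $f$, and $M(f)$ is a $\beta$-model containing $Y$.
\end{lemma}

\begin{proof}
The $0$-towers over $Y$ are the paths through a tree. There is such a path: take $f_e$ constantly $1$ for $e\ge1$. By $\Pi^1_1$ comprehension the nodes lying on paths form a set, so there is a leftmost path $f$.

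Consider a true $\Sigma^1_1$ statement with parameters in $M(f)$. By Theorem \ref{thm:normal} it can be written as $\exists g\,\pi_e(f_0,\ldots,f_{e-1},g)$, in such a way that each solution $g$ computes a witness. Fix a solution $g$. Keep $f_0,\ldots,f_{e-1}$, replace $f_e$ by $0$ followed by $g$, and make all later columns constantly $1$. The result is a $0$-tower which agrees with $f$ below $\langle e,0\rangle$ and has value $0$ there. As $f$ is leftmost, $f_e(0)=0$. So $f_e^+$ is a solution, and $M(f)$ contains a witness.
\end{proof}

\begin{definition}
A \emph{partial $(d+1)$-tower $C$ over $Y$} consists of a linear order on a subset of $\bbn\cup\{\infty\}$, whose elements are called \emph{stages}, and of a $d$-tower $C_a$ over $Y\oplus(C\res a)$ for each stage $a$. Here $C\res a$ is the part of $C$ strictly below $a$. We require that $\infty$, if present, is the last stage, and that each stage $a$ obeys the rule:
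\begin{itemize}
\item[$(\star)$] $a$ is the least $e\in\bbn$ such that $e$ is not a stage of $C\res a$ and $M(C_a)\models\Theta_e(Y)$; if there is no such $e$, then $a=\infty$.
\end{itemize}
We call $C$ \emph{sound} if its order is a well-order and every $C_a$ is sound. If $\infty$ is a stage, then $C$ is a \emph{$(d+1)$-tower}, and $M(C):=M(C_\infty)$.
\end{definition}

We identify a $0$-tower with its graph. We identify a partial tower $C$ with the set of all $\langle0,a,b\rangle$ such that $a$ is at or below $b$ in its order, together with all $\langle1,a,z\rangle$ such that $z\in C_a$. Initial segments of $C$ are then subsets of $C$.

The recursion on $d$ is only a manner of speaking. For a sequence $s$ of successive stages, the iterated component $C_s$ and the set over which it is built are uniformly recursive in $Y\oplus C$. The definition imposes one arithmetical condition for each such $s$ of length at most $d$, and soundness imposes one $\Pi^1_1$ condition for each $s$. Thus ``$C$ is a $d$-tower over $Y$'' is a single arithmetical formula in $d,Y,C$, and soundness is a single $\Pi^1_1$ formula. By Lemma \ref{lem:zero}, if $C$ is a sound tower over $Y$, then $M(C)$ is a $\beta$-model which contains $Y$ and whose sets are all recursive in $C$.

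We now compare towers. Let $C^0,C^1$ be partial $(d+1)$-towers over the same set. Call $a$ \emph{common} if it is a stage of both, $C^0\res a=C^1\res a$, and $C^0_a=C^1_a$. The \emph{first deviation} of $C^i$ is the first stage in the order of $C^i$ that is not common. It may fail to exist, either because all stages are common or because the order is ill-founded.

\begin{lemma}\label{lem:deviation}
If $C^0,C^1$ have first deviations $a_0,a_1$, then $C^0_{a_0}$ and $C^1_{a_1}$ are distinct $d$-towers over the same set.
\end{lemma}

\begin{proof}
The common stages form an initial segment of both orders, on which $C^0$ and $C^1$ coincide. Hence $C^0\res a_0=C^1\res a_1$, so the two $d$-towers are over the same set. If they were equal, then $(\star)$ would give $a_0=a_1$, and this stage would be common.
\end{proof}

Given distinct $d$-towers $C^0,C^1$ over the same set, the \emph{referee} proceeds as follows.
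\begin{itemize}
\item If $d>0$, she tests that $C^0$ has a first deviation $a_0$, and then that $C^1$ has a first deviation $a_1$. If both tests are passed, she continues with $C^0_{a_0}$ and $C^1_{a_1}$, as Lemma \ref{lem:deviation} allows.
\item If $d=0$, she tests that $C^0$ is lexicographically smaller than $C^1$, and then that $C^1$ is lexicographically smaller than $C^0$.
\end{itemize}
There are at most $2d+2$ tests, addressed alternately to side $0$ and side $1$, and they cannot all be passed. She stops at the first failed test and \emph{rejects} the side to which it was addressed.

\begin{lemma}\label{lem:referee}
The referee never rejects a sound tower. In particular, there is at most one sound $d$-tower over any set. The statement ``the first $y$ tests are passed'' is $\Sigma^0_2$ in $y,d,C^0,C^1$.
\end{lemma}

\begin{proof}
The components of a sound tower are sound. If two towers of positive height are distinct, then $\infty$ is not common, so a well-ordered one has a first deviation. A sound $0$-tower is lexicographically smaller than any other over the same set. So a sound tower passes each test addressed to it. Of two distinct towers over the same set one is rejected, so they are not both sound.

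The first $y$ tests are passed iff there exist two finite sequences listing the first deviations found by those tests, and the lexicographic comparisons among those tests, if any, succeed. Being common is $\Pi^0_1$. So being a first deviation, that is, a stage which is not common but has only common predecessors, is the conjunction of a $\Sigma^0_1$ and a $\Pi^0_1$ condition. Lexicographic comparison is $\Sigma^0_1$. The whole statement is therefore $\Sigma^0_2$.
\end{proof}

Let $E(d)$ be the $\Pi^1_3$ formula ``over every set there is a sound $d$-tower''.

\begin{lemma}\label{lem:successor}
For every $d$, $E(d)$ implies $E(d+1)$.
\end{lemma}

\begin{proof}
Fix $Y$. Of any two sound partial $(d+1)$-towers over $Y$, one is an initial segment of the other. Otherwise both would have first deviations, and Lemma \ref{lem:deviation} would give two distinct sound $d$-towers over one set.

The union $U$ of all sound partial $(d+1)$-towers over $Y$ exists by $\Sigma^1_2$ comprehension. It is itself a sound partial tower, since each of its stages lies, with all its predecessors, in one of the towers of the union. Suppose that $\infty$ is not a stage of $U$. By $E(d)$, take a sound $d$-tower over $Y\oplus U$, and place it on top of $U$ at the new stage prescribed by $(\star)$. The result is a sound partial tower not contained in $U$, which is absurd. So $U$ is a $(d+1)$-tower.
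\end{proof}

The following lemma is our only use of determinacy.

\begin{lemma}\label{lem:all}
$\alldet$ implies $\forall d\,E(d)$.
\end{lemma}

\begin{proof}
For $d,q\in\bbn$ and a set $Y$, define a game $G(d,Y,q)$. The moves of player $i$ code a set $C^i$ and a function $g^i$. By Theorem \ref{thm:normal}, the arithmetical statement
\[C^i\text{ is a $d$-tower over $Y$, and }(q\in C^i\Leftrightarrow i=0)\]
has the form $\exists g\,\pi$ with $\pi$ in $\Pi^0_1$. Test $1$ checks that $g^0$ is such a witness for $C^0$, and test $2$ checks that $g^1$ is one for $C^1$. If both are passed, then $C^0$ and $C^1$ are distinct $d$-towers over $Y$, and the referee's tests follow as tests $3,\ldots,2d+4$. The player addressed by the first failed test loses. So player $0$ wins iff the first failed test has an even number. By Lemma \ref{lem:referee}, ``one of the first $y$ tests fails'' is $\Pi^0_2$. Hence $G(d,Y,q)$ is a $(\mathbf{\Sigma^0_2})_{2d+4}$ game.

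Say that $(C,\langle\tau_q\rangle_{q\in\bbn})$ is a \emph{solution for $d,Y$} if each $\tau_q$ is a winning strategy in $G(d,Y,q)$, for player $0$ when $q\in C$ and for player $1$ when $q\notin C$. This is a $\Pi^1_1$ property, as is being a sound tower. So the following formula is $\Pi^1_2$:
\begin{quote}
$E'(d)$: for all $Y$ and all solutions $(C,\langle\tau_q\rangle_{q\in\bbn})$ for $d,Y$, the set $C$ is a sound $d$-tower over $Y$.
\end{quote}

We claim that $E(d)\Leftrightarrow E'(d)$. By determinacy and Theorem \ref{thm:choice}, solutions always exist, so $E'(d)$ implies $E(d)$. Conversely, let $D$ be a sound $d$-tower over $Y$. If $q\in D$, then by Lemma \ref{lem:referee} player $0$ wins $G(d,Y,q)$ by ignoring the opponent and playing $D$ with a witness. If $q\notin D$, then player $1$ wins in the same way. The players cannot both have winning strategies, so every solution for $d,Y$ has $C=D$. This proves the claim.

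By Lemmas \ref{lem:zero} and \ref{lem:successor}, we now have $E'(0)$ and $\forall d\,[E'(d)\Rightarrow E'(d+1)]$. By $\Pi^1_2$ induction, $E'(d)$ holds for all $d$, and hence so does $E(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
By Lemma \ref{lem:all}, take a sound $d$-tower $C$ over $Y$, and let $M=M(C)$. Put
\[D^0=C,\qquad Y_0=Y,\qquad D^{k+1}=D^k_\infty,\qquad Y_{k+1}=Y_k\oplus(D^k\res\infty)\qquad(k<d).\]
Then $D^k$ is a sound $(d-k)$-tower over $Y_k$ with model $M$, so $Y_k\in M$.

Fix $k<d$, and let $A$ be the set of stages of $D^k$ other than $\infty$. Clearly $Y_k,A\le_TY_{k+1}$. If $e\notin A$, then $(\star)$ at stage $\infty$ says that $M\not\models\Theta_e(Y_k)$. If $e\in A$, then $(\star)$ at stage $e$ gives a set $Z$ such that $\theta(e,Y_k,Z)$ holds in the $\beta$-model $M(D^k_e)$, and is therefore true. Since $Z\le_TD^k_e\le_TY_{k+1}$, we have $Z\in M$ and $M\models\theta(e,Y_k,Z)$. Thus $M\models J(Y_k,Y_{k+1})$.
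\end{proof}

We can now prove the theorem of Ko{\l}odziejczyk and Michalewski.

\begin{theorem}\label{thm:main}
Over $\base$, these statements are equivalent:
\begin{itemize}
\item[$(1)$] all parity games are positionally determined,
\item[$(2)$] $\alldet$,
\item[$(3)$] for each tree automaton $\Aa$, some tree automaton $\Bb$ accepts exactly the trees that $\Aa$ rejects,
\item[$(4)$] some Turing machine halts on all inputs and accepts exactly the $\Pi^1_3$ sentences of MSO true in $(\{0,1\}^*,S_0,S_1)$,
\item[$(5)$] $\rfn$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{cor:step}(b) gives $(5)\Rightarrow(1)$. Theorems \ref{thm:complementation} and \ref{thm:decidability}, with Lemma \ref{lem:tree}, give $(1)\Rightarrow(3)\Rightarrow(2)$ and $(1)\Rightarrow(4)\Rightarrow(2)$. It remains to prove $(2)\Rightarrow(5)$.

Let $\varphi$ be a false $\Pi^1_3$ sentence. Write it as $\forall X\,\neg\chi(X)$ with $\chi$ in $\Pi^1_2$, and fix $Y$ such that $\chi(Y)$ is true. We build a model of $\base+\neg\varphi$. Add set constants $c_k$, $k\in\bbn$, to the language, and consider the theory
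\[\aca+\chi(c_0)+\{J(c_k,c_{k+1}):k\in\bbn\}.\]
Every $\beta$-model containing $Y$ satisfies $\aca+\chi(Y)$. So, by Theorem \ref{thm:jumps}, each finite part of this theory has a model. By Theorem \ref{thm:completeness}, the whole theory has a countable model $\MM$. Let $\NN$ be the substructure of $\MM$ with the same numbers and with those sets $Z$ for which $\MM\models Z\le_Tc_k$ for some $k\in\bbn$.

Let $\eta(x,Z)$ be a $\Pi^1_1$ formula with parameters in $\NN$. In $\MM$, its set parameters are recursive in a single $c_k$. The universality of $\theta$ and the axiom $J(c_k,c_{k+1})$ give:
\begin{itemize}
\item[(i)] if $\MM\models\exists Z\,\eta(a,Z)$, then $\MM\models\eta(a,Z)$ for some $Z\in\NN$;
\item[(ii)] $\{a:\MM\models\exists Z\,\eta(a,Z)\}$ is a set of $\NN$.
\end{itemize}
The two structures agree on arithmetical formulas with parameters in $\NN$. By (i) for arithmetical $\eta$, they agree on $\Pi^1_1$ formulas. By (i) in general, they then agree on $\Sigma^1_2$ formulas. Hence $\NN\models\chi(c_0)$ and, by (ii), $\NN$ satisfies $\Sigma^1_2$ comprehension. Its sets are closed under complement, and it inherits the basic axioms and the induction axiom from $\MM$. So $\NN\models\base+\neg\varphi$, and $\varphi$ is not provable in $\base$.
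\end{proof}

The unprovability result of \cite{km} follows as well.

\begin{corollary}
Statements $(1)$--$(5)$ are provable in $\Pi^1_3\ca$, and none of them is provable in $\Delta^1_3\ca$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:step} and $\Pi^1_3$ induction give (1). On the other hand, (5) implies the consistency of $\base$. The theory $\Delta^1_3\ca$ extends $\base$ and has the same $\Pi^1_4$ consequences \cite[Section IX.4]{simpson}. By G\"odel's second incompleteness theorem, it cannot prove that consistency statement.
\end{proof}

\section{Further work}

\begin{description}
\item[The base theory] Lemmas \ref{lem:successor} and \ref{lem:all} use $\base$ in an essential way. Can a game on partial towers replace that use? This would give a comparably short proof of the conservation theorem of \cite{mollerfeld,hm}.
\item[The number of tests] To obtain $d$ jumps we used level $2d+4$ of the difference hierarchy. Can the referee manage with about $d$ tests?
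\end{description}

\end{document}
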